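# Monopoles and dyons in higher-dimensional gauge theories beyond the zero modes

Claude

*Autonomous unpublished manuscript*

## Abstract

We discuss monopoles and dyons in 5D gauge-Higgs unification on a circle of radius $R$, keeping the Higgs potential and all Kaluza-Klein (KK) modes, and assuming no symmetry of the fields. Adachi, Lim and Maru obtained quantized masses for these solitons in the SU(2) theory truncated to its zero modes. First, we prove that for every simple gauge group this truncation gives the monopole mass exactly, provided that the zero-mode gauge bosons are lighter than $1/2R$ and the potential obeys an explicit smallness condition. Every configuration of least energy is then gauge equivalent to one independent of the extra coordinate. The threshold $1/2R$ is sharp. For SU(2) we also treat the threshold itself, for a class of potentials of arbitrary strength. Next, we bound the non-BPS dyon mass from both sides, and obtain a quantized dyon tower with an explicit error bound. It starts at $4\pi^2/g^2$, with $g$ the 5D coupling, and applies for instance to the breaking of SU(5) to the standard model group. Finally, we show that the non-BPS solutions of Adachi, Lim and Maru, which lie beyond the threshold, lower their energy along infinitely many KK directions.

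## 1. Introduction

The 't Hooft-Polyakov monopole [1] and the Julia-Zee dyon [2] appear whenever an adjoint Higgs field breaks a simple gauge group. Their masses are known in closed form in the Bogomol'nyi-Prasad-Sommerfield (BPS) limit, where the Higgs potential is dropped [3].

Gauge-Higgs unification (GHU) [4] provides such a Higgs field as the component $A_y$ of a 5D gauge field along a circle. Its potential arises from loops and is a function of the Wilson loop around the circle. Building on [5], Adachi, Lim and Maru [6] argued that the periodicity of this potential quantizes the soliton masses. In their SU(2) model $g|\langle A_y\rangle|=1/R$, and the BPS monopole has mass $8\pi^2/g^2$. A Chern-Simons term and the Witten effect [7] then give a discrete tower of BPS dyons. They studied the non-BPS solutions numerically.

That analysis keeps only the KK zero modes. The soliton, however, has a size of order $R$ and is much heavier than the first KK excitation. No separation of scales therefore justifies the truncation, and a $y$-dependent field with the same charges may be lighter.

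Without a potential, self-duality settles this question, and the relevant solutions are the constituents of calorons [8]. On an orbifold, a BPS monopole of mass $4\pi^2/g^2$ was constructed in [9]. With a potential, self-duality is lost. The energy is then the same functional as the action of trace-deformed Yang-Mills theory, whose monopoles are usually treated in the BPS approximation [10] or on the lattice [11]. Non-BPS monopoles and dyons of the 4D theory have been studied in detail within the spherical ansatz [12, 13]. We know of no earlier result that controls the $y$-dependent fields in the presence of the potential.

In this paper we obtain such control. Let $v/R$ be the largest mass of a zero-mode gauge boson. The model of [6] has $v=1$.

First, for $v\le1/2$, we construct from the Wilson loop an adjoint scalar whose gradient energy never exceeds the energy in $F_{iy}$ (Section 2). This inequality is related to estimates of the holonomy by the curvature [14], and to the fact that a Lipschitz function of a normal matrix keeps its Lipschitz constant in the Hilbert-Schmidt norm [15]. It leads to our main result, the exact equality of the 5D and 4D monopole masses (Section 3).

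Next, we extend the dyon mass formula of [6] to two-sided bounds that include the potential and all KK modes (Section 4). At $v=1/2$ they give a quantized tower (Section 5).

Finally, we return to $v=1$. There the truncation hides an instability of the Brandt-Neri-Coleman type [16] (Section 6).

As in [6], our energy is the classical Yang-Mills energy plus the induced potential, and other loop corrections are omitted. By the mass in a charge sector we mean the infimum of this energy.

## 2. The Wilson loop as an adjoint Higgs field in 5D gauge theory

Let $G$ be compact, simple and simply connected. We absorb the coupling into the gauge field and set $R=1$. Energies are measured in units of $1/(g_4^2R)$, where $g_4^2=g^2/2\pi R$. From now on $\langle\ \rangle$ denotes the average over $y\in[0,2\pi]$. The invariant inner product is normalized so that long roots have length one, which for SU($N$) means $|X|^2=2\,\mathrm{Tr}X^2$.

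Let $\mathfrak t$ be the Cartan subalgebra, and $\Gamma$ the lattice generated by the coroots $\alpha^\vee=2\alpha/|\alpha|^2$. Every element of $G$ is conjugate to $e^{2\pi ih}$ for exactly one $h$ in the alcove, defined by $0\le\alpha(h)\le1$ for all positive roots. We write

$$\ell(h)=\max_\alpha|\alpha(h)|\le|h| .$$

For SU(2), $h=\phi\,\tau_3/2$ and $\ell(h)=|\phi|$, and the alcove is $0\le\phi\le1$.

For a smooth periodic gauge field, let $\partial_yP=iA_yP$ with $P(x,0)=1$. The Wilson loop based at $(x,y)$ is $W(x,y)=P(x,y)P(x,2\pi)P(x,y)^{-1}$. Its conjugacy class defines a point $h(x)$ of the alcove, independent of $y$. The static energy is

$$\mathcal E_5[A]=\int d^3x\,\Big[\tfrac12\big\langle|B_i|^2+|F_{iy}|^2\big\rangle+U(h(x))\Big]. \tag{2.1}$$

The potential $U\ge0$ is any $C^2$ class function of $W$ that vanishes at the vacuum $h_\infty$. In GHU it is of order $g_4^2$. We put

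$$v=\ell(h_\infty),$$

and assume $0<v<1$ until Section 6. The gauge boson masses are $|n-\alpha(h_\infty)|$ and $|n|$, with $n$ the KK number. Thus $v\le1/2$ says that no KK excitation is lighter than a zero mode.

We require only finite energy and $h(x)\to h_\infty$ at spatial infinity. Since $v<1$, the elements $h_\infty$ and $e^{2\pi ih_\infty}$ have the same centralizer $H$. On a large sphere $W$ is close to the conjugacy class $G/H$, and so defines the magnetic charge $k\in\pi_2(G/H)$. This group is the quotient of $\Gamma$ by the coroots of $H$. We fix $k\ne0$ and denote by $m_5$ the infimum of (2.1) at charge $k$. The instanton number is left free.

The truncated theory has the energy

$$\mathcal E_4[A_i,\Phi]=\mathcal E_0[A_i,\Phi]+\int U(\Phi)\,d^3x,\qquad \mathcal E_0=\tfrac12\int\big(|B_i|^2+|D_i\Phi|^2\big)\,d^3x, \tag{2.2}$$

where $U(\Phi)$ is evaluated on $e^{2\pi i\Phi}$, and $\Phi$ approaches the adjoint orbit of $h_\infty$. Let $m_4$ and $m_0$ be the infima of $\mathcal E_4$ and $\mathcal E_0$ at charge $k$. Both are finite, since $D_i\Phi$ and $U$ can be made to vanish outside a ball, with $B_i=O(r^{-2})$. We allow $\Phi$ to be locally Lipschitz, which by mollification does not change the infima. Setting $A_y=\Phi$ shows that $m_5\le m_4$.

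We shall use the standard identity [17]

$$\Big|\int(B_i,D_i\Phi)\,d^3x\Big|=b\equiv2\pi|(h_\infty,k)|, \tag{2.3}$$

which gives the BPS bound $\mathcal E_0\ge b$. Let us recall why it holds under our weak boundary condition. Outside a ball, let $\hat\Phi$ be the point of the orbit nearest to $\Phi$, so that $|D\hat\Phi|\le\mathrm{const}\,|D\Phi|$, and extend $\hat\Phi$ to the inside. Hardy's inequality gives $|\Phi-\hat\Phi|/r\in L^2$, so the Bianchi identity lets us replace $\Phi$ by $\hat\Phi$ in (2.3). The flux of $(B_i,\hat\Phi)$ through a sphere is the Chern number $\pm2\pi(h_\infty,k)$, plus a surface integral quadratic in $D\hat\Phi$. The latter tends to zero along a sequence of spheres.

To compare $m_5$ with $m_4$ in the other direction, we must extract a Higgs field from an arbitrary 5D field. The logarithm of $W$ will not do, since it is discontinuous. We use instead a pair of maps $f:\mathfrak t\to\mathfrak t$ and $\sigma:\mathfrak t\to\mathbb R$ satisfying

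$$\begin{gathered}f(wh+\lambda)=wf(h),\qquad\sigma(wh+\lambda)=\sigma(h),\\ |f(h)-f(h')|^2+|\sigma(h)-\sigma(h')|^2\le|h-h'|^2,\end{gathered} \tag{2.4}$$

for all Weyl group elements $w$ and all $\lambda\in\Gamma$. We call such a pair a *fold*. The function $\sigma$, which may be zero, will record the gradient energy that $f$ leaves unused. Taking $h'=h-(\alpha(h)-n)\alpha^\vee$ in (2.4) gives

$$|\alpha(f(h))|\le|n-\alpha(h)|\quad\text{for all roots }\alpha\text{ and all integers }n. \tag{2.5}$$

Now define

$$\Phi=u\,f(h)\,u^{-1}\qquad\text{when}\qquad W=u\,e^{2\pi ih}\,u^{-1}. \tag{2.6}$$

The centralizer of $e^{2\pi ih}$ is connected, and its roots are those with $\alpha(h)\in\mathbb Z$. By (2.5) it fixes $f(h)$. Hence $\Phi$ is a well-defined continuous function of $W$, and $D_y\Phi=0$.

We claim that $\Phi$ and $\sigma=\sigma(h(x))$ are locally Lipschitz, and that for almost every $x$

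$$\big\langle|D_i\Phi|^2\big\rangle+|\partial_i\sigma|^2\le\big\langle|F_{iy}|^2\big\rangle . \tag{2.7}$$

To show this, consider first smooth gauge fields $a(y)$ on a single circle, with $\|a\|^2=\langle|a|^2\rangle$. Each determines $\Phi_a(y)$ and $\sigma_a$. We prove that

$$\|\Phi_a-\Phi_{a'}\|^2+|\sigma_a-\sigma_{a'}|^2\le\|a-a'\|^2. \tag{2.8}$$

By continuity we may assume that the Wilson loop of $a$ is regular, meaning that $h$ is interior to the alcove. Put $a_s=a+s(a'-a)$ for $0\le s\le1$. The discriminant $\prod_\alpha(1-e^{2\pi i\alpha(h_s)})$ is analytic in $s$ and nonzero at $s=0$. The Wilson loop is therefore regular for all but finitely many $s$.

Near a regular value of $s$ we can write $a_s=uh_su^{-1}-i(\partial_yu)u^{-1}$, with $u$ periodic in $y$ and smooth in $(s,y)$. Let a dot denote $d/ds$, and put $\xi=-iu^{-1}\dot u$. For almost every $s$,

$$u^{-1}\dot au=\dot h+\partial_y\xi-i[h,\xi],\qquad u^{-1}\dot\Phi u=\dot f-i[f,\xi].$$

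Expand $\xi$ orthonormally in Fourier modes, with Cartan components $\xi_{0,n}$ and root components $\xi_{\alpha,n}$. Then

$$\begin{aligned}\|\dot a\|^2&=|\dot h|^2+\sum_nn^2|\xi_{0,n}|^2+\sum_{\alpha,n}(n-\alpha(h))^2|\xi_{\alpha,n}|^2,\\ \|\dot\Phi\|^2+\dot\sigma^2&=|\dot f|^2+\dot\sigma^2+\sum_{\alpha,n}\alpha(f)^2|\xi_{\alpha,n}|^2 .\end{aligned}$$

By (2.4) and (2.5), the second line is at most the first. Integration over $s$ gives (2.8).

The difference $\chi=\Phi_a-\Phi_{a'}$ obeys $\partial_y\chi-i[a,\chi]=i[a-a',\Phi_{a'}]$, and $f$ is bounded. So (2.8) also gives $\sup_y|\chi|\le\mathrm{const}\,\|a-a'\|$, which proves the Lipschitz property. Finally, along a line in the direction $i$ choose the periodic gauge $A_i=0$. There $F_{iy}=\partial_iA_y$ and $D_i\Phi=\partial_i\Phi$, and the difference quotients of (2.8) give (2.7).

Suppose now that $f(h_\infty)=h_\infty$. Then (2.6) maps the vacuum conjugacy class equivariantly onto the vacuum orbit. For each fixed $y$, the pair $(A_i,\Phi)$ is thus a configuration of the 4D theory with charge $k$, which we call a *slice*. From (2.7),

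$$\mathcal E_5[A]\ge\big\langle\mathcal E_0[A_i,\Phi]\big\rangle+\int\Big[\tfrac12|\nabla\sigma|^2+U(h)\Big]d^3x . \tag{2.9}$$

It remains to find a fold. We show that **for every $G$ there is a fold $(f_*,0)$ with $f_*(h)=h$ whenever $\ell(h)\le1/2$.**

First, $\ell(z)\le1$ implies $|z|\le|z-\lambda|$ for all $\lambda\in\Gamma$. Indeed, let $z'$ be a shortest vector in $z+\Gamma$. Comparing it with $z'\pm\alpha^\vee$ gives $\ell(z')\le1$. Both $z$ and $z'$ are then Weyl images of points of the alcove. These points coincide because $e^{2\pi iz}=e^{2\pi iz'}$, and hence $|z|=|z'|$. Taking $z=h-h'$, we obtain

$$|h-h'|\le|h-h'-\lambda|\qquad\text{if }\ell(h),\ell(h')\le\tfrac12 . \tag{2.10}$$

Thus $h+\lambda\mapsto h$ is well defined and 1-Lipschitz on $\{\ell\le1/2\}+\Gamma$. By Kirszbraun's theorem [18], a 1-Lipschitz map from a subset of a Euclidean space to a Euclidean space has a 1-Lipschitz extension to the whole space. Compose such an extension with the nearest-point projection onto $\{\ell\le1/2\}$, to make it bounded. Average its translates over growing boxes in $\Gamma$. By the Arzelà-Ascoli theorem a subsequence converges, and the limit is $\Gamma$-periodic. A final average over the Weyl group gives $f_*$. Each step preserves the Lipschitz bound and the prescribed values.

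Inserting $f_*$ in (2.9), we find for every group and every potential

$$b\le m_0\le m_5\le m_4\qquad(v\le\tfrac12). \tag{2.11}$$

## 3. Exactness of the zero-mode truncation

We are now ready to state the main result. For $v<1/2$ define

$$\delta=\tfrac12-v,\qquad\Lambda=\max\Big(\max_{\mathfrak t}|\nabla U|,\ \frac2\delta\max_{\mathfrak t}U\Big),\qquad\Delta=m_4-m_0 .$$

**Main result.** *Assume one of the following.*

*(a) $G$ is arbitrary, $v<1/2$, and*

$$\Lambda\,\Delta^2\le\delta^5/50 . \tag{3.1}$$

*(b) $G=SU(2)$, $v\le1/2$, and $U(\phi)\le U(1-\phi)$ for $0\le\phi\le v$.*

*Then*

$$m_5=m_4 . \tag{3.2}$$

*Moreover, every 5D field that attains this mass is gauge equivalent to a $y$-independent one. For $v=1/2$ the gauge transformation may be antiperiodic.*

Condition (3.1) involves only the truncated theory. In GHU, $\Lambda=O(g_4^2)$ and $\Delta$ stays bounded as $g_4\to0$, so (3.1) holds at weak coupling in any given sector. Case (b) places no limit on the strength of the potential.

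We now demonstrate the result. Take any field of charge $k$ with $\mathcal E_5[A]\le m_4$. It suffices to show that equality holds and that the field is $y$-independent in some gauge.

First, suppose that $\ell(h(x))<1/2$ everywhere. Then $W(x,0)=e^{2\pi i\Phi(x)}$ with a smooth $\Phi$ conjugate to $h$. The periodic gauge transformation $P(x,y)e^{-iy\Phi(x)}$ makes $A_y=\Phi(x)$, so that $F_{iy}=D_i\Phi-\partial_yA_i$. In the cross term of $\langle|F_{iy}|^2\rangle$, both $\partial_i\Phi$ and the zero mode of $A_i$ drop out. What remains is at most $2\ell(h)\langle|\partial_yA_i|^2\rangle$ in absolute value, because $\mathrm{ad}\,\Phi$ has norm $\ell(h)$ and $|n|\le n^2$. Hence

$$\mathcal E_5[A]\ge\big\langle\mathcal E_4[A_i,\Phi]\big\rangle+\tfrac12\int\big(1-2\ell(h)\big)\big\langle|\partial_yA_i|^2\big\rangle\,d^3x . \tag{3.3}$$

The first term is at least $m_4$. Therefore $\mathcal E_5[A]=m_4$ and $\partial_yA_i=0$. Our task is thus to show that $\ell(h(x))<1/2$ everywhere.

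*Case (a).* A fold may raise the potential energy, and we must pay for this with the gradient of $\sigma$. We use a family of folds and Stampacchia's truncation method [19].

For $0\le t\le\delta$, let $N_t$ be the set of points within distance $t$ of $\{\ell\le v\}$. It is convex, Weyl invariant and contained in $\{\ell\le1/2\}$. Let $\Pi_t$ be the nearest-point projection onto it, and put

$$d(h)=\min\big(\delta,\ \mathrm{dist}(h,N_0+\Gamma)\big),\qquad f_t=\Pi_t\circ f_*,\qquad\sigma_t=\max(d-t,0).$$

Let us check that $(f_t,\sigma_t)$ is a fold. On $N_\delta$ we have $f_t(h)=\Pi_th$ and, by (2.10), $\sigma_t(h)=|h-\Pi_th|$. There (2.4) follows from the inequality

$$|\Pi_th-\Pi_th'|^2+|(h-\Pi_th)-(h'-\Pi_th')|^2\le|h-h'|^2,$$

valid for the projection onto any closed convex set. Outside $N_\delta+\Gamma$, $\sigma_t$ is constant and $f_t$ is 1-Lipschitz. Any segment splits into finitely many pieces of these two kinds, so (2.4) holds globally. Also $f_t(h_\infty)=h_\infty$.

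At $t=0$, inequality (2.9) gives, for $d=d(h(x))$,

$$\|\nabla d\|_2^2\le2\Delta . \tag{3.4}$$

For $0<t\le\delta/2$ we have $U(f_t(h))-U(h)\le\Lambda\sigma_t(h)$. If $d(h)<\delta$, this is because $f_t$ moves $h$ by the distance $\sigma_t$ modulo $\Gamma$. If $d(h)=\delta$, it is because $\Lambda\sigma_t\ge\Lambda\delta/2\ge\max U$. Every slice has $\mathcal E_4\ge m_4\ge\mathcal E_5[A]$, so (2.9) yields

$$\tfrac12\|\nabla\sigma_t\|_2^2\le\Lambda I(t),\qquad I(t)\equiv\int\sigma_t\,d^3x . \tag{3.5}$$

Let $V(t)$ be the volume of $\{d>t\}$. It is finite, and $I'=-V$ almost everywhere. We use the Sobolev inequality $S\|\sigma\|_6^2\le\|\nabla\sigma\|_2^2$, with $S^3=27\pi^4/16$ [20]. Together with Hölder's inequality and (3.5), it gives $I^2\le V^{5/3}\|\sigma_t\|_6^2\le cV^{5/3}I$, where $c=2\Lambda/S$. Thus

$$I\le c\,V^{5/3}. \tag{3.6}$$

Suppose that $I(\delta/2)>0$. Then (3.6) implies $-(I^{2/5})'\ge\frac25c^{-3/5}$ on $(0,\delta/2)$. Integrate from $t_0=2\delta/5$ to $\delta/2$, and use (3.6) again at $t_0$. The result is

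$$\delta/25<c\,V(t_0)^{2/3}.$$

On the other hand, (3.4) gives $V(t_0)\le t_0^{-6}\|d\|_6^6\le t_0^{-6}(2\Delta/S)^3$. Combining the two,

$$\Lambda\Delta^2>\frac{S^3}{200}\Big(\frac25\Big)^4\delta^5=\frac{27\pi^4}{125000}\,\delta^5>\frac{\delta^5}{50},$$

which contradicts (3.1). Hence $d\le\delta/2$ everywhere, so that $\ell(h(x))\le v+\delta/2<1/2$. This proves case (a).

*Case (b).* Take $\sigma=0$ and $f(\phi)=\min(\phi,v,1-\phi)$ on $[0,1]$, extended as an odd function of period 2. This is a fold, and $U(f(\phi))\le U(\phi)$ by assumption. So (2.9) gives $\mathcal E_5[A]\ge\langle\mathcal E_4\rangle\ge m_4$, which already proves (3.2).

Since equality holds, almost every slice minimizes $\mathcal E_4$. On such a slice $D_iD_i\Phi=\nabla U(\Phi)$, and $\Phi$ is $C^2$ by elliptic regularity. Put $z=v-|\Phi|\ge0$. Where $\Phi\ne0$,

$$\nabla^2z\le-U'(|\Phi|)\le\mathrm{const}\cdot z,$$

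because $U'(v)=0$. By the strong maximum principle, the closed set $\{z=0\}$ is also open. It is not all of $\mathbb R^3$, since $k\ne0$ forces $\Phi$ to have a zero. It is therefore empty, and $\phi(x)$ avoids the interval $[v,1-v]$.

Either $\phi<v$ everywhere, as required, or $\phi>1-v$ everywhere. The latter is compatible with the boundary condition only for $v=1/2$. In that event we apply $e^{iy\tau_3/2}$, which keeps the gauge field periodic and sends $\phi$ to $1-\phi$. It does not raise the energy. It reverses the sign of $k$, which leaves $m_4$ unchanged by parity. We are then in the former situation, and the proof is complete.

Case (b) covers every SU(2) model with periodic doublet and triplet fermions, of any bulk masses, whose vacuum breaks the gauge symmetry. The gauge field and the triplets contribute symmetrically under $\phi\to1-\phi$. A doublet contributes $\sum_{j\ge1}c_jj^{-5}\cos\pi j\phi$, with $c_j$ positive and non-increasing [6]. This sum decreases on $[0,1]$, since $|\sin jx|\le j\sin x$ on $[0,\pi]$ and $\sum_{j\ge2}j^{-3}<1$. So (b) holds after the relabeling $\phi\to1-\phi$ by $e^{iy\tau_3/2}$, with the zero modes defined in that gauge. Case (b) also covers center-symmetric trace-deformed SU(2) Yang-Mills theory at any strength of the deformation.

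Next we estimate the mass itself. Let $T_a$ generate the SU(2) subgroup of the highest root $\alpha_0$. Write $h_\infty=h_\perp+vT_3$, where $h_\perp$ commutes with the $T_a$, and define

$$\kappa^2=\max_\phi\,\partial_\phi^2U(h_\perp+\phi T_3),\qquad\beta=\kappa/v .$$

For $k=\alpha_0^\vee$ we have $b=4\pi v$. We claim that, for $\beta\le1$,

$$m_4\le4\pi v\,(1+\epsilon),\qquad\epsilon\equiv\frac\beta2+\frac{\pi^2\beta^2}6 . \tag{3.7}$$

The term linear in $\beta$ is the known leading correction to the BPS mass [12].

Rescale lengths and fields so that the asymptotic value of $\phi$ is 1. The energy acquires an overall factor $v$, and the potential is at most $\frac12\beta^2(1-\phi)^2$. Take the BPS gauge field and $\Phi=h_\perp+(\phi_0+\eta)\hat x_aT_a$, where

$$\phi_0=\coth r-\frac1r,\qquad\eta=\frac{1-e^{-\beta r}}r .$$

Cutting $\eta$ off near the origin costs arbitrarily little energy. The term of $\mathcal E_0$ linear in $\eta$ vanishes by the equation for $\phi_0$. The excess over the BPS energy $4\pi$ is therefore at most

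$$\frac12\int\Big[|\nabla\eta|^2+\beta^2(1-\phi_0-\eta)^2+\frac{2\eta^2}{\sinh^2r}\Big]d^3x .$$

We have $0\le\eta\le\beta$. Also $0\le1-\phi_0-\eta\le e^{-\beta r}/r$, since $0\le\coth r-1\le e^{-r}/r$. The three integrals are thus bounded by $2\pi\beta$, $2\pi\beta$ and $4\pi^3\beta^2/3$, which proves (3.7).

The same trial field shows that **the threshold $v=1/2$ is sharp for every $G$.** Let $1/2<v<1$. Construct the trial field with asymptotic value $1-v$ and apply $e^{iyT_3}$, as in the construction of the KK monopole [8]. The result is a periodic field whose Wilson loop has the class of $h_\perp+(1-\phi)T_3$. It satisfies our boundary condition and has charge $\pm\alpha_0^\vee$. Consequently, for a weak enough potential,

$$m_5\le4\pi(1-v)+O(\kappa)<4\pi v\le m_4 .$$

## 4. The mass of the non-BPS dyon

We now add smooth electric fields $E_i,E_y$, which may depend on $y$ and obey the Gauss law $D_iE_i+D_yE_y=0$. The Hamiltonian is

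$$\mathcal H=\mathcal E_5[A]+\tfrac12\int\big\langle|E_i|^2+|E_y|^2\big\rangle\,d^3x .$$

In this section $G$ and $U$ are arbitrary, $v\le1/2$, and $b>0$.

Let $\Phi$ be built from $f_*$. Since $D_y\Phi=0$, the Gauss law gives $\partial_i\langle(E_i,\Phi)\rangle=\langle(E_i,D_i\Phi)\rangle$. The electric flux at infinity along the Higgs field is therefore

$$Q=\int\big\langle(E_i,D_i\Phi)\big\rangle\,d^3x . \tag{4.1}$$

It is independent of the fold, by the same use of Hardy's inequality as in (2.3). For SU(2), $Q=vg_4q$ with $q$ the electric charge. We put $\tan\mu=|Q|/b$, which agrees up to sign with the angle of [6]. Let $M$ be the infimum of $\mathcal H$ at fixed $k$ and $Q$. We show that

$$\boxed{\ \sqrt{m_5^2+Q^2}\ \le\ M\ \le\ \frac b{\cos\mu}+\frac{m_4-b}{\cos^3\mu}\ } \tag{4.2}$$

The lower bound strengthens the usual dyon bound $\sqrt{b^2+Q^2}$ [3], since it contains the full non-BPS monopole mass.

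Write $\mathcal E_5=\mathcal E_B+\mathcal E_F+\mathcal E_U$ for the three terms of (2.1). Following Derrick [21], dilate the three non-compact directions by a factor $\lambda$, leaving $y$ fixed. This preserves $k$ and changes the energy to

$$\lambda^{-1}\mathcal E_B+\lambda\,\mathcal E_F+\lambda^3\mathcal E_U\ \ge\ m_5 . \tag{4.3}$$

For $0<\lambda\le1$ it follows that $\mathcal E_B+\lambda^2\mathcal E_F+\mathcal E_U\ge\lambda m_5$. By (2.7) and (4.1), $|Q|\le\|E_i\|\sqrt{2\mathcal E_F}$, where $\|E_i\|^2=\int\langle|E_i|^2\rangle\,d^3x$. Therefore

$$\mathcal H\ge\lambda m_5+\tfrac12\|E_i\|^2+(1-\lambda^2)\mathcal E_F\ge\lambda m_5+\sqrt{1-\lambda^2}\,|Q| .$$

Maximizing over $\lambda$ gives the lower bound.

For the upper bound, take any $y$-independent configuration of charge $k$ and dilate it by $\lambda=1/\cos\mu$. Give it the electric field $E_i=\pm\tan\mu\,B_i$, $E_y=0$. The Gauss law holds by the Bianchi identity, and by (2.3) the charge is $Q$ for one choice of the sign. The energy is

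$$\frac{\mathcal E_B+\mathcal E_F}{\cos\mu}+\frac{\mathcal E_U}{\cos^3\mu}\le\frac b{\cos\mu}+\frac{\mathcal E_4-b}{\cos^3\mu},$$

where we used $\mathcal E_B+\mathcal E_F\ge b$. Taking the infimum proves (4.2).

Under the assumptions of Section 3 we have $m_5=m_4\equiv m$. Since $\sqrt{m^2+Q^2}\ge m\cos\mu+|Q|\sin\mu$, (4.2) then gives

$$(m-b)\cos\mu\ \le\ M-\frac b{\cos\mu}\ \le\ \frac{m-b}{\cos^3\mu}. \tag{4.4}$$

For $k=\alpha_0^\vee$ and a fixed number of units of electric charge, $\tan\mu=O(g_4^2)$, while $m-b=O(g_4)$ by (3.7). The two sides of (4.4) then differ by $O(g_4^5)$. To this accuracy, the dyon mass with all KK modes is determined by the monopole mass of the truncated theory.

## 5. Quantized masses of the monopole and the dyon

The reflection argument by which [6] fixes the vacuum has a version at $v=1/2$. Let $\omega$ be a nonzero point of the alcove with $\alpha(\omega)\in\{0,\pm1\}$ for all roots, so that $e^{2\pi i\omega}$ is central. If the matter is neutral under the center, the induced potential obeys $U(h)=U(-h)=U(\omega-h)$. It is therefore stationary at

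$$h_\infty=\omega/2,\qquad v=\tfrac12, \tag{5.1}$$

whatever the masses and multiplicities of the matter fields.

Such points give the breakings $SU(p+q)\to S(U(p)\times U(q))$, $SO(10)\to U(5)$ and $E_6\to SO(10)\times U(1)$, among others. For SU(5) they include $W\propto\mathrm{diag}(-1,-1,1,1,1)$, the Wilson loop used in grand GHU [22].

Suppose that (5.1) is the vacuum and that $\beta\le1$. The unit magnetic charge is $k=\alpha_0^\vee$, with $b=2\pi$. Combining (2.11), (3.7) and (4.2), and restoring the units, we obtain

$$\frac{4\pi^2}{g^2\cos\mu}\ \le\ M\ \le\ \frac{4\pi^2}{g^2\cos\mu}\Big(1+\frac\epsilon{\cos^2\mu}\Big). \tag{5.2}$$

The BPS value $4\pi^2/g^2$ is familiar from [8, 9]. What (5.2) adds is that it is the least energy of the non-BPS theory, among all fields and all instanton numbers, up to a bounded relative error $\epsilon=O(g_4)$.

As an example, take SU(2) with one massless periodic triplet Dirac fermion. The standard one-loop potential [4], including the gauge loop, is

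$$U(\phi)=\frac{3g_4^2}{32\pi^6}\sum_{j\ge1}\frac{\cos2\pi j\phi-(-1)^j}{j^5}.$$

It is symmetric about its minimum $\phi=1/2$, so case (b) applies and $m_5=m_4$ at every coupling. The sum $\sum_jj^{-3}\cos jx$ decreases on $[0,\pi]$, so $U''$ is largest at $\phi=1/2$. Hence

$$\beta^2=\frac{9\zeta(3)}{8\pi^4}\,g_4^2,\qquad\epsilon\le0.059\,g_4+0.023\,g_4^2 .$$

The electric charge is $q=(n+\theta/2\pi)g_4$ with $n$ an integer [7]. The angle $\theta$ can be fixed by the mechanism of [6], with an extra U(1) field $C$ treated as a background. A Chern-Simons term $\frac1{8\pi^2}\int C\wedge\mathrm{Tr}\,F\wedge F$ gives $\theta=\oint C$. A periodic SU(2)-singlet fermion of U(1) charge two leaves $U$ unchanged, and induces a potential for $\oint C$ with a minimum at $\pi/2$. The tower (5.2) then has

$$\tan\mu=\Big|n+\frac14\Big|\frac{g_4^2}{4\pi}.$$

For $g_4=1$ and $n=0$, the values chosen in [6], the two bounds in (4.4) differ by less than $7\times10^{-5}\,b$.

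## 6. Instability of the non-BPS solutions at $v=1$

We finally consider the vacuum of [6], namely $G=SU(2)$ with $v=1$. Here $W=-1$ is central. A charged KK gauge boson has mass $1-v=0$, so SU(2) is unbroken and there is no topological magnetic charge. The BPS monopole in this vacuum is known to be the infinite-size limit of the periodic instanton [23].

Assume $U''(1)>0$, as holds for the potential of [6]. We show that **every finite-energy $y$-independent hedgehog monopole or dyon has an infinite-dimensional space of perturbations on which the second variation of the energy is negative.** These perturbations have compact support and preserve the Gauss law.

We use Witten's spherical ansatz [24], with $A_r=0$ and $A_y=\phi(r)\hat x_a\tau_a/2$. The angular components of the gauge field form a complex function $\psi(r,y)$. The electric field has radial and extra components $e_r,e_y$, and a complex angular component $p$. The Hamiltonian and the Gauss law are

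$$\mathcal H=4\pi\!\int\! dr\,\Big\langle\frac{r^2}2\big(e_r^2+e_y^2+\phi'^2\big)+|p|^2+|\partial_r\psi|^2+|(\partial_y-i\phi)\psi|^2+\frac{(1-|\psi|^2)^2}{2r^2}+r^2U(\phi)\Big\rangle, \tag{6.1}$$

$$\partial_r(r^2e_r)+r^2\partial_ye_y+2\,\mathrm{Im}(\bar p\psi)=0 . \tag{6.2}$$

The fields of [6] have a real $\psi=K(r)$, with $p=-iJK$, $e_r=-J'$ and $e_y=0$. In the notation of that paper, $\phi=F$ and $K=1-G$. Since $\phi\to1$ and $U''(1)>0$, finiteness of (6.1) implies

$$\int_1^\infty\big[r^2(1-\phi)^2+(2+J^2)K^2\big]\,dr<\infty . \tag{6.3}$$

For a real $\chi(r)$ of compact support in $r>0$, set

$$\psi=K+\chi\,e^{iy},\qquad e_y=-\frac{2JK\chi}{r^2}\sin y,$$

and leave the other fields unchanged. Then (6.2) still holds, and the potential energy is unchanged. The exact change of the energy is

$$4\pi\int dr\,\Big[\chi'^2-\frac{\chi^2}{r^2}+\big\{r^2(1-\phi)^2+(2+J^2)K^2\big\}\frac{\chi^2}{r^2}+\frac{\chi^4}{2r^2}\Big]. \tag{6.4}$$

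Choose $\chi=\sqrt{r/r_0}\,\sin\big(\tfrac12\ln(r/r_0)\big)$ on $r_0\le r\le e^{2\pi}r_0$, and zero elsewhere. The first two terms in the bracket integrate to $-\pi/2r_0$. By (6.3), the integral of the third is $o(r_0^{-2})$. The quadratic part of (6.4) is therefore negative for all large $r_0$, and it stays negative when $\chi$ is smoothed. Disjoint intervals give infinitely many independent negative directions, as claimed.

For the monopole this is a linear instability. For the dyon it shows that the solution is not a local minimum of the energy, even with its asymptotic fields held fixed. In the BPS monopole, $1-\phi\simeq1/r$ violates (6.3) and cancels the term $-\chi^2/r^2$. Any positive Higgs mass screens this tail and removes the cancellation. The negative modes carry KK number one, so a gradient flow for the zero modes cannot detect them.

## 7. Summary and discussion

We discussed monopoles and dyons of 5D GHU with the Higgs potential and all KK modes included. The basic tool was the inequality (2.7), which turns an arbitrary 5D field into a family of 4D configurations with the same magnetic charge.

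First, we proved that the zero-mode truncation gives the exact monopole mass for every simple group, when $v<1/2$ and (3.1) holds. For SU(2), case (b) includes $v=1/2$ and potentials of any strength. For $1/2<v<1$ the equality fails at weak coupling in the sector of the highest root.

Next, we obtained the bounds (4.2) on the non-BPS dyon mass, and from them the quantized tower (5.2). The mass quantization proposed in [6] thus survives the KK modes at $v=1/2$, with half the monopole mass found there. At $v=1$, where it was proposed, the non-BPS solutions are not local minima of the energy.

Some questions remain open. We have not shown that the infima are attained, and for large charges they may describe separated solitons. For dyons, and for groups other than SU(2) at exactly $v=1/2$, we have bounded the effect of the KK modes without proving that it vanishes. The loop corrections omitted from (2.1) are of relative order $g_4^2$, and would have to be added to predict physical masses beyond the leading correction $\beta/2$. It would also be interesting to extend (2.7) to orbifolds and warped intervals, where realistic GHU models are built.

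## References

[1] G. 't Hooft, Nucl. Phys. B79 (1974) 276; A. M. Polyakov, JETP Lett. 20 (1974) 194.

[2] B. Julia and A. Zee, Phys. Rev. D11 (1975) 2227.

[3] M. K. Prasad and C. M. Sommerfield, Phys. Rev. Lett. 35 (1975) 760; E. B. Bogomol'nyi, Sov. J. Nucl. Phys. 24 (1976) 449; S. Coleman, S. Parke, A. Neveu and C. M. Sommerfield, Phys. Rev. D15 (1977) 544.

[4] N. S. Manton, Nucl. Phys. B158 (1979) 141; Y. Hosotani, Phys. Lett. B126 (1983) 309 and Ann. Phys. 190 (1989) 233; H. Hatanaka, T. Inami and C. S. Lim, Mod. Phys. Lett. A13 (1998) 2601.

[5] K. Hasegawa and C. S. Lim, arXiv:1908.07156.

[6] Y. Adachi, C. S. Lim and N. Maru, "Dyons in higher-dimensional gauge theories," arXiv:2505.21158.

[7] E. Witten, Phys. Lett. B86 (1979) 283.

[8] K. Lee and P. Yi, Phys. Rev. D56 (1997) 3711; K. Lee and C. Lu, Phys. Rev. D58 (1998) 025011; T. C. Kraan and P. van Baal, Nucl. Phys. B533 (1998) 627.

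[9] R. Dermíšek, S. Raby and S. Nandi, arXiv:hep-th/0205122.

[10] M. Ünsal and L. G. Yaffe, Phys. Rev. D78 (2008) 065035; E. Poppitz, arXiv:2111.10423.

[11] O. Åkerlund and P. de Forcrand, arXiv:1503.00429; B. Dobozy and E. Poppitz, arXiv:2606.22078.

[12] T. W. Kirkman and C. K. Zachos, Phys. Rev. D24 (1981) 999; C. L. Gardner, Ann. Phys. 146 (1983) 129.

[13] Y. Brihaye, B. Kleihaus and D. H. Tchrakian, J. Math. Phys. 40 (1999) 1136; A. Yu. Loginov, arXiv:2108.05121; G. V. Dunne and E. Shinn, arXiv:2602.17583.

[14] S. Chanillo and J. Van Schaftingen, arXiv:1905.01869.

[15] F. Kittaneh, Proc. Amer. Math. Soc. 94 (1985) 416.

[16] R. A. Brandt and F. Neri, Nucl. Phys. B161 (1979) 253; S. Coleman, "The magnetic monopole fifty years later," in *The Unity of the Fundamental Interactions* (Plenum, 1983).

[17] C. H. Taubes, Commun. Math. Phys. 81 (1981) 299; D. Groisser, Commun. Math. Phys. 93 (1984) 367.

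[18] M. D. Kirszbraun, Fund. Math. 22 (1934) 77.

[19] G. Stampacchia, Ann. Inst. Fourier 15 (1965) 189.

[20] G. Talenti, Ann. Mat. Pura Appl. 110 (1976) 353.

[21] G. H. Derrick, J. Math. Phys. 5 (1964) 1252.

[22] K. Kojima, K. Takenaga and T. Yamashita, arXiv:1103.1234; T. Yamashita, arXiv:1106.3229.

[23] B. J. Harrington and H. K. Shepard, Phys. Rev. D17 (1978) 2122; P. Rossi, Nucl. Phys. B149 (1979) 170.

[24] E. Witten, Phys. Rev. Lett. 38 (1977) 121.
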